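\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[.]
\newtheorem{thm}{Theorem}[section]
\newtheorem{asp}{Assumption}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lom}{\mathcal{L}}
\newcommand{\Q}{\mathbb{R}_+^{2,\circ}}

\begin{document}
\title{A Short Proof of Permanence and Extinction\\
for the Stochastic SIR Epidemic Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Du and Nhu found the threshold $R$ that separates extinction from permanence in the
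SIR system
\begin{equation*}
\begin{cases}
dS=\big[a_1-b_1S-If(S,I)\big]dt+\sigma_1S\,dB_1-Ig(S,I)\,dB_3,\\
dI=\big[-b_2I+If(S,I)\big]dt+\sigma_2I\,dB_2+Ig(S,I)\,dB_3.
\end{cases}
\end{equation*}
We give a short proof of both halves of their result. Each half reduces to one
pointwise inequality for an explicit function $V$ on the open quadrant:
$\Lom V\le-\delta$ when $R<1$, and $\Lom V\le C-\delta V$ when $R>1$. The proof does
not need their monotonicity hypotheses, and it gives exponential rather than
polynomial convergence to the invariant measure.
\end{abstract}

\section{Introduction}\label{sec:int}

Compartment models of epidemics go back to Kermack and McKendrick \cite{KM}. In the
SIR model a population is divided into susceptible, infected and recovered classes.
Recovery confers lasting immunity, so the last class does not act on the other two,
whose densities obey
\[
\dot S=a_1-b_1S-If(S,I),\qquad \dot I=-b_2I+If(S,I).
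\]
Here $a_1>0$ is the rate of recruitment, $b_1,b_2>0$ are the rates of removal, and
$If(S,I)$ is the incidence. Common choices are
\begin{itemize}
\item the bilinear response, $f(s,i)=\beta s$;
\item the Holling type II response, $f(s,i)=\beta s/(m_1+s)$;
\item the Beddington--DeAngelis response, $f(s,i)=\beta s/(1+m_1s+m_2i)$.
\end{itemize}

A random environment can be modelled by adding white noise to the rates. For bilinear
incidence and noisy removal rates, the threshold between extinction and permanence was
found by Dieu, Nguyen, Du and Yin \cite{DNDY}. Du and Nhu \cite{DN} allowed a general
incidence and let the noise act on it as well, which leads to
\begin{equation}\label{sir}
\begin{cases}
dS=\big[a_1-b_1S-If(S,I)\big]dt+\sigma_1S\,dB_1-Ig(S,I)\,dB_3,\\
dI=\big[-b_2I+If(S,I)\big]dt+\sigma_2I\,dB_2+Ig(S,I)\,dB_3.
\end{cases}
\end{equation}
They defined a number $R$ and proved two theorems, each under a monotonicity hypothesis
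on $f(s,0)-\frac12g^2(s,0)$. If $R<1$, then $I$ decays at an explicit exponential rate
and $S$ approaches the disease-free solution \cite[Theorem 3.1]{DN}. If $R>1$, then
the system is ergodic and converges in total variation faster than any power of $t$
\cite[Theorem 4.1]{DN}. A related SIRS model is treated in \cite{NYZ}.

The difficulty is that $R$ is an average along the boundary $\{I=0\}$, while the noise
$B_3$ prevents a pathwise comparison of $S$ with the boundary solution. In \cite{DN}
this is overcome by long estimates on events of high probability. General criteria are
also available, for persistence \cite{Ben,HN} and for extinction \cite{HN,FS,NN}; the
recent paper \cite{NN} streamlines the extinction argument. The extinction proofs in
these works cut time into long blocks and compare the process on each block with the
boundary process. This gives extinction with high probability near the boundary. A
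further accessibility or recurrence argument is then needed for a general initial point.

The proof below has none of these steps. We add to $\ln i$ a corrector $\psi(s)$, given
by a single integral, so that $U=\ln i+\psi(s)$ has almost constant drift when $i$ is
small. For $R>1$, a Lyapunov function is built from $e^{-\theta U}$. This use of a
corrector is not new: it belongs to the method of Khasminskii \cite{Kha} and Baxendale
\cite{Bax}, and the closest model for our construction is the study of the Lorenz
system by Coti Zelati and Hairer \cite{CZH}. The main point of the paper is the case
$R<1$. There we apply a \emph{concave} function to $U$ plus a small multiple of $s$.
The noise $B_2$ then cancels the error in the drift on the whole quadrant, and almost
sure extinction from every initial point follows from It\^o's formula. The Markov
property plays no part in this half.

Section \ref{secpre} contains the basic estimates, the threshold and the corrector.
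Extinction is proved in Section \ref{secext} and permanence in Section \ref{secper}.
Section \ref{secdis} gives two examples and some comments on the method.

\section{Preliminary results and the threshold $R$}\label{secpre}

The Brownian motions $B_1,B_2,B_3$ are independent. We take $\sigma_1,\sigma_2\ne0$, as
is implicit in \cite{DN}, where both appear in denominators. The following condition,
which is Assumption 2.1 of \cite{DN}, is in force throughout.

\begin{asp}\label{asp}
The functions $f,g:[0,\infty)^2\to[0,\infty)$ vanish when $s=0$. They are Lipschitz for
the norm $|s|+|i|$, with constants $F$ and $G$ respectively. Moreover, $g\le K$, and
$s\mapsto ig(s,i)$ is $G$-Lipschitz for every $i$.
\end{asp}

Put $c_j=b_j+\sigma_j^2/2$ for $j=1,2$, and $\rho=f-\frac12g^2-c_2$. The assumption gives
\begin{gather}
f\le Fs,\qquad g\le\min\{Gs,K\},\qquad ig\le Gs,\label{fg}\\
-c_2-\tfrac12K^2\le\rho\le Fs,\qquad |\rho(s,i)-\rho(s,0)|\le(F+KG)\,i.\label{rho}
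\end{gather}
We write $\Q=(0,\infty)^2$, $\,n=1+s+i$ and $b_0=\min\{b_1,b_2\}$. The letter $C$ stands
for positive constants that do not depend on $(s,i)$ and may change from line to line.
The symbols $O$ and $o$ refer to $t\to\infty$ along almost every path, with random
constants.

For $V\in C^2(\Q)$ define
\begin{align*}
\Lom V={}&(a_1-b_1s-if)V_s+i(f-b_2)V_i\\
&+\tfrac12\big[\sigma_1^2s^2V_{ss}+\sigma_2^2i^2V_{ii}+i^2g^2(V_{ss}-2V_{si}+V_{ii})\big],\\
\Gamma V={}&\sigma_1^2s^2V_s^2+\sigma_2^2i^2V_i^2+i^2g^2(V_i-V_s)^2.
\end{align*}
For a solution $X=(S,I)$ of \eqref{sir}, It\^o's formula reads
\begin{equation}\label{ito}
V(X(t))=V(X(0))+\int_0^t\Lom V(X(\tau))\,d\tau+M_V(t),
\end{equation}
where $M_V$ is a continuous local martingale with
$\langle M_V\rangle_t=\int_0^t\Gamma V(X(\tau))\,d\tau$. The map
$V\mapsto\sqrt{\Gamma V}$ is subadditive, and for $\Phi\in C^2$,
\begin{equation}\label{chain}
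\Lom\Phi(V)=\Phi'(V)\,\Lom V+\tfrac12\Phi''(V)\,\Gamma V,\qquad
\Gamma\Phi(V)=\Phi'(V)^2\,\Gamma V.
\end{equation}
Note that $\Lom\ln i=\rho$.

\subsection{Existence and uniqueness of the solution}
As in \cite{DN}, we use a power of the total population together with logarithms. Let
$\sigma_0^2=\max\{\sigma_1^2,\sigma_2^2\}$, fix $r\in(1,2)$ with
$(r-1)\sigma_0^2\le b_0$, and set $W=n^r-\ln s$. Since $\ln s\le s/2$ and
$-\ln s\le 1/s$, we have $n^r/2\le W\le n^r+1/s$. From
$\Lom n\le a_1+b_0-b_0n$, $\,\Gamma n\le\sigma_0^2n^2$ and \eqref{fg},
\[
\Lom n^r\le r(a_1+b_0)n^{r-1}-\frac{rb_0}2n^r,\qquad
\Lom(-\ln s)\le-\frac{a_1}s+c_1+Fi+\frac{G^2}2.
\]
As $r>1$, the sum is at most $C-b_0n^r/2-a_1/s$. Hence there are $C_0,c_0>0$ with
\begin{equation}\label{W}
\Lom W\le C_0-c_0W\quad\text{on }\Q.
\end{equation}

\begin{thm}\label{exist}
For each $(u,v)\in\Q$, equation \eqref{sir} has a unique solution with $X(0)=(u,v)$.
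Almost surely it is defined and stays in $\Q$ for all $t\ge0$.
\end{thm}

\begin{proof}
The coefficients are locally Lipschitz, so there is a unique solution until it leaves
every compact subset of $\Q$. The function $\widetilde W=W-\ln i$ is positive and has
compact sublevel sets in $\Q$. By \eqref{W} and \eqref{rho}, $\Lom\widetilde W\le C$.
If $\tau_j$ is the first time that $\widetilde W(X)\ge j$, then \eqref{ito} gives
$j\,\PP\{\tau_j\le t\}\le\widetilde W(u,v)+Ct$. Let $j\to\infty$.
\end{proof}

From now on $X=(S,I)$ is the solution starting at an arbitrary point $(u,v)\in\Q$.

\subsection{A preliminary estimate along paths}
A continuous local martingale $M$ with $M(0)=0$ is a Brownian motion run with the clock
$\langle M\rangle$ \cite[Chapter V, \S1]{RY}. By the law of the iterated logarithm,
\begin{equation}\label{dds}
M(t)=O\big(1+\langle M\rangle_t^{1/2+\eps}\big)\quad\text{for every }\eps>0.
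\end{equation}

\begin{lem}\label{path}
We have $S(t)+I(t)=o(t)$. If $\Gamma V\le Cn^2$, then $M_V(t)=o(t)$.
\end{lem}

\begin{proof}
Let $Q(t)=W(X(t))+c_0\int_0^tW(X(\tau))\,d\tau$. By \eqref{W}, the process
$Q(t)+C_0(T-t)$ is a nonnegative local supermartingale on $[0,T]$. Therefore
\[
\PP\Big\{\sup_{t\le T}Q(t)\ge x\Big\}\le\frac{W(u,v)+C_0T}x.
\]
Fix $p\in(1/r,1)$ and take $T=2^j$, $x=2^{jpr}$. The Borel--Cantelli lemma gives
$Q(t)=O(t^{pr})$. Since $W\ge n^r/2$, the process $N=1+S+I$ satisfies $N(t)=O(t^p)$ and
\[
\int_0^tN^2\,d\tau\le\Big(\sup_{[0,t]}N\Big)^{2-r}\int_0^tN^r\,d\tau=O(t^{2p}).
\]
Now apply \eqref{dds} with $\eps$ so small that $p(1+2\eps)<1$.
\end{proof}

\subsection{The threshold $R$ and the corrector}
In the absence of infection, the susceptible class solves
\begin{equation}\label{phi}
d\varphi=(a_1-b_1\varphi)\,dt+\sigma_1\varphi\,dB_1.
\end{equation}
Let $\varphi_u$ be the solution with $\varphi_u(0)=u$. The stationary law of \eqref{phi}
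has the probability density
\[
f^*(x)=\text{const}\cdot x^{-(a+1)}e^{-b/x},\qquad x>0,\qquad
a=\frac{2c_1}{\sigma_1^2}>1,\quad b=\frac{2a_1}{\sigma_1^2}.
\]
It has a finite mean, so by \eqref{rho} we may define, following \cite{DN},
\[
\lambda=\int_0^\infty\rho(x,0)f^*(x)\,dx,\qquad
R=\frac{\int_0^\infty f(x,0)f^*(x)\,dx}{c_2+\frac12\int_0^\infty g^2(x,0)f^*(x)\,dx}.
\]
The numbers $\lambda$ and $R-1$ have the same sign.

The next lemma will be used with $k=\rho(\cdot,0)$ for extinction, and with a truncation
of $\rho(\cdot,0)$ for permanence.

\begin{lem}\label{corr}
Let $k$ be continuous on $[0,\infty)$ with $-C\le k(s)\le C(1+s)$, and let
$\bar k=\int_0^\infty kf^*\,dx$. There is $\psi\in C^2(0,\infty)$, with $\psi(0+)=0$, for
which the following hold.
\begin{itemize}
\item[{\rm(i)}] The derivative $\psi'$ is bounded and
$\liminf_{s\to\infty}\psi'(s)\ge0$. If $k$ is bounded, so is $(1+s)\psi'(s)$.
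\item[{\rm(ii)}] With $U=\ln i+\psi(s)$ and $w=1+s|\psi'(s)|$,
\[
\big|\Lom U-\bar k-\big(\rho(s,0)-k(s)\big)\big|\le Ciw,\qquad \Gamma U\le Cw^2.
\]
\end{itemize}
\end{lem}

\begin{proof}
The function $m(x)=\frac12\sigma_1^2x^2f^*(x)$ vanishes at $0$ and at $\infty$, and
$m'=(a_1-b_1x)f^*$. Define
\[
\psi'(x)=\frac1{m(x)}\int_x^\infty(k-\bar k)f^*\,dy
=\frac{\int_x^\infty(k-\bar k)f^*\,dy}{\int_x^\infty(b_1y-a_1)f^*\,dy}
=\frac{\int_0^x(k-\bar k)f^*\,dy}{\int_0^x(b_1y-a_1)f^*\,dy}.
\]
Thus $\psi'(x)$ is a weighted average of
\[
q(y)=\frac{k(y)-\bar k}{b_1y-a_1},
\]
taken over $(x,\infty)$ if $x>a_1/b_1$ and over $(0,x)$ if $x<a_1/b_1$. The function $q$
is bounded near $0$. For large $y$ it satisfies $-C/y\le q(y)\le C$, and also
$q(y)\le C/y$ if $k$ is bounded. Since $\psi'$ is continuous on $(0,\infty)$, this proves
(i) and allows us to set $\psi(s)=\int_0^s\psi'\,dx$.

Differentiating $m\psi'$ and dividing by $f^*$, we obtain the Poisson equation
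\[
(a_1-b_1s)\psi'+\tfrac12\sigma_1^2s^2\psi''=\bar k-k(s).
\]
It shows that $s^2|\psi''|\le C(1+s)$, and that
\[
\Lom U=\rho(s,i)+\bar k-k(s)-if\psi'+\tfrac12i^2g^2\psi''.
\]
By \eqref{rho}, replacing $\rho(s,i)$ by $\rho(s,0)$ costs at most $Ci$. By \eqref{fg},
\[
|if\psi'|\le Fiw,\qquad
i^2g^2|\psi''|\le Ci\cdot\frac{ig}s\cdot\Big(\frac gs+g\Big)\le CiG(G+K).
\]
This gives the first bound in (ii). The second follows from \eqref{fg} and
$\Gamma U=\sigma_1^2(s\psi')^2+\sigma_2^2+(g-ig\psi')^2$.
\end{proof}

\section{Extinction}\label{secext}

This section treats $R<1$, that is, $\lambda<0$. The theorem below is
\cite[Theorem 3.1]{DN} without the monotonicity hypothesis, and with a limit in place of
the first upper limit.

\begin{thm}\label{ext}
Let $\lambda<0$. For every initial point $(u,v)\in\Q$, almost surely,
\[
\lim_{t\to\infty}\frac{\ln I(t)}t=\lambda
\qquad\text{and}\qquad
\limsup_{t\to\infty}\frac{\ln|S(t)-\varphi_u(t)|}t\le\max\{\lambda,-c_1\}.
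\]
\end{thm}

Throughout the section, $\psi$ and $U$ are given by Lemma \ref{corr} with
$k=\rho(\cdot,0)$. Thus $\bar k=\lambda$, and
\begin{equation}\label{Uext}
|\Lom U-\lambda|\le Ci(1+s),\qquad \Gamma U\le Cn^2,\qquad |\psi(s)|\le Cs.
\end{equation}
One auxiliary result is needed.

\begin{prop}\label{Vext}
If $\lambda<0$, there are $V\in C^2(\Q)$ and $\delta>0$ such that, on all of $\Q$,
\[
\Lom V\le-\delta,\qquad \Gamma V\le Cn^2,\qquad V\ge\min\{\ln i,0\}.
\]
\end{prop}

\begin{proof}
Let $\kappa=|\lambda|/(2a_1)$. By Lemma \ref{corr}(i), the function
$\psi(s)+\kappa s-\ln(1+s)$ is bounded below. So we can choose a constant $C_1$ for which
\[
Y=U+\kappa s+C_1\quad\text{satisfies}\quad e^Y\ge i(1+s).
\]
We have $\Lom s\le a_1$, $\,\Gamma s\le Cs^2$ and $iY_i=1$. Hence \eqref{Uext} gives, for
some $C_2>0$,
\[
\Lom Y\le\frac\lambda2+C_2e^Y,\qquad \sigma_2^2\le\Gamma Y\le Cn^2.
\]
To remove the term $C_2e^Y$, put
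\[
\Phi(y)=\int_0^y\exp(-Ae^z)\,dz,\qquad A=\frac{2C_2}{\sigma_2^2}.
\]
Then $0<\Phi'<1$, $\,\Phi''(y)=-Ae^y\Phi'(y)$ and $\Phi(y)\ge\min\{y,0\}$. By
\eqref{chain},
\begin{equation}\label{key}
\Lom\Phi(Y)=\Phi'(Y)\Big(\Lom Y-\frac A2e^Y\,\Gamma Y\Big)\le\frac\lambda2\,\Phi'(Y)<0.
\end{equation}

On the triangle $\Delta=\{(s,i)\in\Q: s+i\le2a_1/b_0\}$ the function $Y$ is bounded
above, so $\Phi'(Y)\ge\alpha$ there for some $\alpha>0$. Set
\[
V=\Phi(Y)+\eta(s+i),\qquad \eta=\frac{\alpha|\lambda|}{4a_1},
\]
and recall that $\Lom(s+i)\le a_1-b_0(s+i)$. By \eqref{key}, on $\Delta$ we have
$\Lom V\le\alpha\lambda/2+\eta a_1=-\eta a_1$, and outside $\Delta$ we have
$\Lom V\le\eta(a_1-2a_1)=-\eta a_1$. So $\delta=\eta a_1$ works. The other two
inequalities follow from $\Phi'<1$ and from $V\ge\Phi(Y)$, $Y\ge\ln i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
By \eqref{ito}, Proposition \ref{Vext} and Lemma \ref{path},
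\[
\min\{\ln I(t),0\}\le V(X(t))\le-\delta t+o(t).
\]
So $I(t)$ tends to $0$ exponentially fast. As $S(t)=o(t)$, it follows that
$\int_0^\infty I(1+S)\,dt<\infty$. Now apply \eqref{ito} to $U$. By \eqref{Uext} and
Lemma \ref{path},
\[
\ln I(t)=U(X(t))-\psi(S(t))=\lambda t+o(t).
\]
This is the first assertion.

For the second we use variation of constants, as in \cite{DN}. Let
$E(t)=\exp(c_1t-\sigma_1B_1(t))$. It\^o's product rule, \eqref{sir} and \eqref{phi} give
\[
E(t)\big(\varphi_u(t)-S(t)\big)=\int_0^tEIf(X)\,d\tau+\int_0^tEIg(X)\,dB_3.
\]
Let $\nu=\max\{\lambda+c_1,0\}$ and $\eps>0$. We know that
$E(t)I(t)=e^{(\lambda+c_1)t+o(t)}$, that $f(X(t))\le FS(t)=o(t)$, and that $g\le K$.
Hence the first integral is $O(e^{(\nu+\eps)t})$. The second has quadratic variation
$O(e^{2(\nu+\eps)t})$, so by \eqref{dds} it is $O(e^{(\nu+\eps)(1+2\eps)t})$. Divide by
$E(t)=e^{c_1t+o(t)}$ and let $\eps\to0$ along a sequence. The upper limit in the theorem
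is then at most $\nu-c_1=\max\{\lambda,-c_1\}$.
\end{proof}

\section{Permanence}\label{secper}

We turn to $R>1$, that is, $\lambda>0$. Let $P(t,x,\cdot)$ be the transition probability
of the Markov process $X$ on $\Q$, and let $\|\cdot\|$ be the total variation norm.

\begin{thm}\label{per}
Let $\lambda>0$. Then $X$ has a unique invariant probability measure $\pi^*$ on $\Q$, and
the following hold for every initial point $(u,v)\in\Q$.
\begin{itemize}
\item[{\rm(a)}] There are $\gamma>0$, independent of $(u,v)$, and $C_{u,v}<\infty$ with
\[
\|P(t,(u,v),\cdot)-\pi^*\|\le C_{u,v}\,e^{-\gamma t},\qquad t\ge0.
\]
In particular, $t^{q^*}\|P(t,(u,v),\cdot)-\pi^*\|\to0$ for every $q^*>0$.
\item[{\rm(b)}] If $h$ is a $\pi^*$-integrable Borel function and $t_0>0$, then almost
surely
\[
\lim_{t\to\infty}\frac1t\int_{t_0}^th(S(\tau),I(\tau))\,d\tau=\int_{\Q}h\,d\pi^*.
\]
The same holds with $t_0=0$ whenever the integral converges at $\tau=0$.
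\end{itemize}
\end{thm}

\begin{rem}
This contains \cite[Theorem 4.1]{DN}, where (b) is stated with $t_0=0$. The last proviso
only asks that the time average be defined. It is automatic if $h$ is bounded near
$(u,v)$.
\end{rem}

The plan is to find a Lyapunov function (Proposition \ref{Vper}), to get a minorization
from ellipticity (Lemma \ref{minor}), and to conclude by Harris' theorem. We quote two
classical results.

\medskip\noindent
{\bf(A)} \emph{Harris' theorem} \cite[Theorem 1.2]{HM}. Let $P$ be a Markov kernel and
$V\ge0$ a finite measurable function with $PV\le\gamma_0V+L$, where $\gamma_0\in(0,1)$
and $L\ge0$. Suppose that, for some $\ell>2L/(1-\gamma_0)$, the measures $P(x,\cdot)$
with $V(x)\le\ell$ all dominate one nonzero measure. Then $P$ has a unique invariant
probability measure $\pi$, and $\|P^j(x,\cdot)-\pi\|\le C(1+V(x))e^{-\gamma j}$ for some
$C,\gamma>0$.

\medskip\noindent
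{\bf(B)} \emph{The Dirichlet heat kernel} (\cite[Chapter XIII and Appendix]{Dyn},
\cite[Chapter 3, \S7]{Fri}). Let $D$ be a bounded connected open set with smooth
boundary. Consider a diffusion whose coefficients are Lipschitz on $\overline D$ and
whose diffusion matrix is positive definite on $\overline D$. The process killed on
leaving $D$ has a transition density $p_D(t,x,y)$ that is continuous and strictly
positive on $(0,\infty)\times D\times D$.

\begin{prop}\label{Vper}
If $\lambda>0$, there are $\delta>0$ and a positive $V\in C^2(\Q)$, with compact sublevel
sets in $\Q$, such that $\Lom V\le C-\delta V$.
\end{prop}

\begin{proof}
Let $k=\min\{\rho(\cdot,0),H\}$, where the constant $H$ is so large that $\bar k>0$. This
is possible by monotone convergence. The function $k$ is bounded and $k\le\rho(\cdot,0)$.
So Lemma \ref{corr} provides $U=\ln i+\psi(s)$ and a constant $C_3$ with
\[
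\Lom U\ge\bar k-C_3i,\qquad \Gamma U\le C_3,\qquad |\psi(s)|\le C_3\ln(1+s).
\]
Choose $\theta\in(0,1)$ with $\theta C_3\le\min\{\bar k,r-1\}$, and let
$Z=e^{-\theta U}=i^{-\theta}e^{-\theta\psi(s)}$. Then
$iZ\le i^{1-\theta}(1+s)^{r-1}\le n^r\le2W$ and $\theta C_3<1$. By \eqref{chain},
\[
\Lom Z=\theta Z\Big(-\Lom U+\frac\theta2\,\Gamma U\Big)
\le-\frac{\theta\bar k}2Z+\theta C_3\,iZ\le-\frac{\theta\bar k}2Z+2W.
\]
In view of \eqref{W}, the function $V=Z+4W/c_0$ satisfies
\[
\Lom V\le\frac{4C_0}{c_0}-\frac{\theta\bar k}2Z-2W\le\frac{4C_0}{c_0}-\delta V,
\qquad \delta=\tfrac12\min\{\theta\bar k,c_0\}.
\]
On a sublevel set of $V$, the bound on $W$ bounds $s$, $1/s$ and $i$. The bound on $Z$
then bounds $1/i$.
\end{proof}

\begin{lem}\label{minor}
For $t>0$ and $x\in\Q$, the measure $P(t,x,\cdot)$ is equivalent to Lebesgue measure on
$\Q$. For each compact $\K\subset\Q$, the measures $P(1,x,\cdot)$, $x\in\K$, all dominate
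one positive multiple of Lebesgue measure on $\K$.
\end{lem}

\begin{proof}
The diffusion matrix of \eqref{sir} dominates
$\operatorname{diag}(\sigma_1^2s^2,\sigma_2^2i^2)$. So (B) applies to an increasing
sequence of smooth domains $D_j$ that are relatively compact in $\Q$ and exhaust it. By
Theorem \ref{exist}, for every Borel set $B$,
\[
\int_{B\cap D_j}p_{D_j}(t,x,y)\,dy\ \uparrow\ P(t,x,B)\qquad\text{as }j\to\infty.
\]
This gives the first claim. For the second, take $D_j\supset\K$ and note that
$p_{D_j}(1,\cdot,\cdot)$ has a positive minimum on $\K\times\K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{per}]
Let $V$ be as in Proposition \ref{Vper}. Apply It\^o's formula to $e^{\delta t}V(X(t))$,
localize, and use Fatou's lemma. This yields
\[
\E V(X(1))\le e^{-\delta}V(u,v)+C/\delta.
\]
For large $\ell$ the set $\{V\le\ell\}$ is compact and has positive area. By Lemma
\ref{minor}, (A) applies to the kernel $P_1$, where $P_t=P(t,\cdot,\cdot)$. Let $\pi^*$
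be the unique $P_1$-invariant probability measure. Each $\pi^*P_t$ is also
$P_1$-invariant, so $\pi^*P_t=\pi^*$. Thus $\pi^*$ is the unique invariant probability
measure of $X$. The distance $\|P(t,x,\cdot)-\pi^*\|$ does not increase with $t$, so the
bound in (A) gives (a).

Because $\pi^*$ is unique, the stationary process with marginal $\pi^*$ is ergodic
\cite[\S3.2]{DZ}. By Birkhoff's theorem, for $\pi^*$-almost every starting point,
$h(X(\cdot))$ is almost surely integrable on bounded intervals and its time averages
converge to $\int h\,d\pi^*$. By Lemma \ref{minor}, both $\pi^*=\pi^*P_1$ and
$P(t_0,(u,v),\cdot)$ are equivalent to Lebesgue measure. So $X(t_0)$ is almost surely
such a starting point, and the Markov property gives (b) for $t_0>0$. A finite integral
over $[0,t_0]$ does not affect the limit.
\end{proof}

\section{Examples and Discussion}\label{secdis}

\subsection{Examples}
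The first example shows the corrector in closed form. The second lies outside the
hypotheses of \cite{DN}.

\begin{example}
Let $f(s,i)=\beta s$ and $g=0$. Then $\lambda=\beta a_1/b_1-c_2$. For $k=\rho(\cdot,0)$,
the function $q$ in the proof of Lemma \ref{corr} is the constant $\beta/b_1$. Hence
\[
U=\ln i+\frac{\beta s}{b_1},\qquad \Lom U=\lambda-\frac{\beta^2}{b_1}\,si.
\]
\end{example}

\begin{example}
Let $f(s,i)=\beta s$ and $g(s,i)=m_0s/(1+s+i)$, with $\beta,m_0>0$ and
$m_0^2>27\beta/4$. Assumption \ref{asp} holds. The derivative of $\rho(s,0)$ is
$\beta-m_0^2s/(1+s)^3$, which is positive at $s=0$ and negative at $s=1/2$. So the
monotonicity hypotheses of \cite{DN} fail. The variants in \cite[Section 5]{DN} do not
apply either, since $g\ne0$ and $if/s$ is unbounded. Here
\[
\lambda=\frac{\beta a_1}{b_1}-c_2-\frac{m_0^2}2\int_0^\infty\frac{x^2}{(1+x)^2}f^*(x)\,dx.
\]
Theorem \ref{ext} applies, for instance, when $\beta a_1/b_1\le c_2$, and Theorem
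\ref{per} applies when $\beta a_1/b_1\ge c_2+m_0^2/2$.
\end{example}

\subsection{Discussion}
The function $\Phi$ in Proposition \ref{Vext} is Feller's scale function for the
one-dimensional equation $dy=C_2e^y\,dt+\sigma_2\,dB$. Its concavity does two jobs.
First, it makes \eqref{key} global, and this replaces the recurrence--transience
argument of \cite{DN}. Second, only a \emph{lower} bound on $\Gamma Y$ enters
\eqref{key}. When $f$ is unbounded, $\Gamma Y$ can grow like $s^2$. Such growth obstructs
the usual convex test function $e^{\theta U}$, and quadratic variations that are not
linearly bounded require a separate theorem in \cite{NN}. In \eqref{key} the growth has
the favourable sign. For permanence a convex function is used, but only a lower bound on
the growth rate is required. We can therefore truncate $\rho(\cdot,0)$, which makes
$\Gamma U$ bounded.

The general theories \cite{Ben,HN,FS,NN} apply far more widely than this argument, and
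we do not claim that our sharper conclusions are beyond their reach. The gain here is in
the proof, which exploits the explicit one-dimensional boundary equation and the noise
$B_2$. As in \cite{DN}, the critical case $R=1$ is not treated.

\end{document}
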